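\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[centering,vscale=0.75,hscale=0.75]{geometry}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{recollection}[subsection]{Recollection}
\newtheorem{construction}[subsection]{Construction}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{example}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\ol}{\overline}
\newcommand{\br}[1]{\langle #1\rangle}
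\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Spec}{Spec}

\title{Bounded wild ramification and $K(\pi,1)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be the complement of an ample divisor $D$ in a smooth projective variety of characteristic $p>0$. For every large $c$, we prove that $U$ is a $K(\pi,1)$, away from $p$, for the group classifying covers with conductors smaller than $cD$. We also prove that these groups inject under closed immersions, and we obtain similar results for every smooth affine variety.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper shows that the prime-to-$p$ cohomology of a smooth affine variety of characteristic $p$ is computed by its covers of bounded wild ramification.\medskip

Let $X$ be a projective variety over an algebraically closed field $k$ of characteristic $p>0$. Let $D$ be an effective Cartier divisor with smooth connected complement $U$, and let $Y\to U$ be a finite \'etale cover. Consider a morphism $f:C\to X$ from a smooth connected curve with $f(C)\nsubseteq D$. For $a\in f^{-1}(D)$, write $\lc_a(Y)$ for the highest upper ramification break at $a$ of the pull-back of $Y$. Given a real number $c\geq 1$, we say that $Y$ has \emph{conductors}, respectively \emph{log conductors}, \emph{bounded by $cD$} if
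$$
\lc_a(Y)+1\leq c\cdot m_a(f^*D),\qquad\text{respectively}\qquad \lc_a(Y)\leq c\cdot m_a(f^*D),
$$
for all $f$ and $a$. The second condition is the case $\mathcal E=c\cdot\cO_D$ of the coherent bounds of Hu and Teyssier \cite{HT1}. The covers satisfying the first, respectively the second, condition for some $c'<c$ are classified by quotients
$$
\pi_1(U,{<}cD)\qquad\text{and}\qquad \pi_1^{\log}(U,{<}cD)
$$
of $\pi_1(U)$. Fundamental groups with modulus of this kind are studied in \cite{KS,Hi}.\medskip

Bounding the ramification restores several finiteness properties of complex varieties. Over finite fields, there are the theorems of Deligne \cite{EK} and Hiranouchi \cite{Hi}. Over $k$, Hu and Teyssier bounded the Betti numbers of local systems with bounded log conductors linearly in the rank \cite{HT2}. Unbounded ramification leads to a property which complex varieties lack: by a theorem of Achinger \cite{Ac}, every connected affine scheme of characteristic $p$ is a $K(\pi,1)$.\medskip

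Achinger's theorem does not pass to quotients of $\pi_1(U)$. Its proof uses non-linear projections, which multiply conductors, and \'etale neighbourhoods supplied by Gabber's theorem \cite{Ga}, whose ramification is not controlled. The formal comparison between the cohomology of a fundamental group with modulus and that of $U$ stops at an injection in degree $2$. In the tame case, this injection is a step in the finite presentation theorem of Esnault, Shusterman and Srinivas \cite{ESS}. Our main result gives an isomorphism in every degree.

\begin{thm}[Theorem \ref{main}]\label{intro1}
Assume that $X$ is smooth and that $D$ is ample. There exists $c_0$, depending only on $(X,D)$, such that for every $c>c_0$ and every finite $\pi_1(U,{<}cD)$-module $M$ of order prime to $p$, the maps
$$
H^i(\pi_1(U,{<}cD),M)\longrightarrow H^i(U,M),\qquad i\geq 0,
$$
are isomorphisms. If the support of $D$ has simple normal crossings, the same holds for $\pi_1^{\log}(U,{<}cD)$.
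\end{thm}

Thus a class of positive degree on a cover with conductors smaller than $cD$ dies on a further cover obeying the \emph{same} bound. The constant $c_0$ depends neither on the degree of the cover nor on the coefficients.

\begin{cor}[Corollary \ref{maincor}]
In the setting of Theorem \ref{intro1}, let $\Pi$ be one of the two groups and let $\ell\neq p$ be a prime. Then $\operatorname{cd}_\ell\Pi\leq\dim U$. In particular, $\Pi$ has no element of order $\ell$. For every finite field $\Lambda$ of characteristic $\ell$, the bounded derived category of finite $\Lambda[\Pi]$-modules embeds fully faithfully in $D^b_c(U,\Lambda)$.
\end{cor}

We also extend covers from subvarieties without raising the bound.

\begin{thm}[Theorem \ref{main}]\label{intro2}
Assume that $X$ is smooth and that $D$ is ample. Let $X'\subset X$ be a smooth connected closed subvariety not contained in $D$. For every large enough $c$, the homomorphism
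$$
\pi_1(X'\cap U,{<}cD|_{X'})\longrightarrow\pi_1(U,{<}cD)
$$
is injective.
\end{thm}

Both theorems come from a statement which needs no smooth compactification.

\begin{thm}[Theorem \ref{embedded}, Lemmas \ref{exist} and \ref{cofinal}]
Every smooth connected affine variety $Z$ has a closed embedding in some $\bA^N$, with hyperplane at infinity $H$, and quotients $\Pi_\theta(Z)$ of $\pi_1(Z)$, defined for large $\theta$, with the following properties.
\begin{enumerate}
\item The systems of quotients $\Pi_\theta(Z)$ and $\pi_1^{\log}(Z,{<}cH)$ are mutually cofinal.
\item We have $H^*(\Pi_\theta(Z),M)\simeq H^*(Z,M)$ for every finite $\Pi_\theta(Z)$-module $M$ of order prime to $p$.
\item The group $\Pi_\theta(Z)$ injects in $\pi_1^{\log}(\bA^N,{<}(1+\theta)H)$.
\end{enumerate}
\end{thm}

For $\bA^N$ itself, the comparison holds for every $c>1$, and also for the non-strict logarithmic bound (Theorem \ref{affine}). We do not treat singular varieties, nor the non-strict bound in general.\medskip

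The proof starts from the fact that a cover has bounded conductors exactly when it splits on non-archimedean balls of a prescribed radius. This is the point of view of Abbes and Saito \cite{AS1,Sa,AS2}. We then follow the two steps of \cite{Ac}, each with a construction which preserves the radius. On the affine space, we fibre by the cosets of a generic \emph{additive} curve. A stationary phase argument shows that the higher direct images are lisse and that their pull-backs obey the initial bound. For a subvariety, we extend covers and classes to a tube whose width is the splitting radius. We then make an \'etale neighbourhood of this tube finite over the affine space by adding $q$-th powers to the coordinates, a device taken from \cite{Ke,Ac}. For $q$ large, the ramification outside the tube becomes negligible.

\begin{notation}
The following conventions are in force throughout.
\begin{itemize}\itemsep=0.15cm
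\item A \emph{cover} is a finite \'etale morphism. The letter $q$ denotes a power of $p$. Up to Section \ref{sec:ext}, $\Lambda$ is a finite field of characteristic $\ell\neq p$ with a non-trivial character $\psi:\mathbb F_p\to\Lambda^\times$.
\item A \emph{valued field} is a complete algebraically closed non-archimedean field $K\supset k$ with $|k^\times|=1$ and $|K^\times|=\mathbb R_{>0}$. Its residue field is $\widetilde K$. Analytic spaces are Berkovich spaces. We enlarge $K$ freely, which does not affect the splitting of a cover.
\item Unless it is called closed, a \emph{point} is a $K$-point for some valued field $K$. Its \emph{residue class} is the open subspace of points with the same reduction. A point is \emph{divisorial} along a prime divisor if it induces the valuation of that divisor, up to a positive factor.
\item For $x\in K^N$, we put $\|x\|=\max|x_i|$ and $\br x=\max(1,\|x\|)$. The open and closed polydiscs of centre $x$ and radius $r$ are $B(x,r)$ and $\ol B(x,r)$.
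\end{itemize}
\end{notation}

\section{Conductors and splitting on balls}

The results of this section are close to those of \cite{Sa,AS2,Hu}. We prove them directly in the form we need.

\begin{recollection}
Let $t:W\to\bA^n$ be \'etale with $W$ affine, and let $\partial^{[\alpha]}$ be the Hasse derivatives with respect to $t$. We use three standard facts.
\begin{itemize}\itemsep=0.15cm
\item[(T)] The map $t$ has a section through a point $w$ over an open polydisc centred at $t(w)$ if and only if the series $\sum_\alpha\partial^{[\alpha]}f(w)T^\alpha$ converge there, for $f$ in a set of generators of $\cO(W)$.
\item[(C)] If such a section exists with polyradius $r$, and $|f|\leq M$ on it, then $|\partial^{[\alpha]}f(w)|\leq Mr^{-\alpha}$.
\item[(N)] Let $V$ be a normal affine variety, let $s_1,\dots,s_m\in\cO(V)$, and let $f$ be regular where $s_1\cdots s_m\neq0$. If an inequality $|f|\leq\prod|s_i|^{-a_i}$ holds at the points divisorial along $s_1\cdots s_m=0$, then it holds at every point with $s_1\cdots s_m\neq 0$ whose reduction lies in $V$.
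\end{itemize}
For (N), approximate the $a_i$ from above by rational numbers and use normality.
\end{recollection}

\begin{lem}\label{onevar}
Let $L/k(\!(\tau)\!)$ be a finite Galois extension with highest upper break $b\geq0$. Let $0<|\tau_0|<1$ and $r\geq0$. The associated cover of the punctured open unit disc splits on $B(\tau_0,|\tau_0|^{1+r})$ if and only if $r\geq b$. Moreover,
$$
v_\tau(\partial_\tau^{[m]}f)\geq v_\tau(f)-m(1+b)\qquad\text{for all }f\in L\text{ and }m\geq 0 .
$$
\end{lem}

\begin{proof}
We may assume that the extension is non-trivial. Write $L=k(\!(z)\!)$ and $\tau=F(z)$, and choose $z_0$ above $\tau_0$. By Weierstrass preparation, $|F(z)-\tau_0|=\prod_\sigma|z-\sigma z_0|$ on the open unit disc, where $\sigma$ runs over the Galois group. Put $d=\min_{\sigma\neq1}|\sigma z_0-z_0|$. Then $F$ maps $B(z_0,d)$ isomorphically onto the open disc of radius $d\prod_{\sigma\neq1}|\sigma z_0-z_0|$. This radius is $|\tau_0|^{1+b}$ by \cite[IV, \S3, Lemma 3]{Se}. Over any larger disc, two of the $\sigma z_0$ lie in the same connected component. Finally $d\leq|z_0|$, so $|f|$ is constant on $B(z_0,d)$, and the inequality follows from (C).
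\end{proof}

\begin{construction}\label{balls}
Let $D$ be an effective divisor on a smooth variety $X$ and put $U=X-D$. We treat two settings at once. In the \emph{non-logarithmic} setting, we put $\varepsilon=0$. In the \emph{logarithmic} setting, we assume that the support of $D$ has simple normal crossings and put $\varepsilon=1$. The phrase \emph{bounded by $cD$} refers to conductors in the first setting and to log conductors in the second. In both, it reads $1+\lc_a(Y)\leq\varepsilon+c\cdot m_a(f^*D)$.

Let $z$ be a point of $U$ having a reduction in $X$. Put $\delta(z)=|s(z)|$, where $s$ is an equation of $D$ near this reduction. Choose \'etale coordinates $t_1,\dots,t_n$ there. In the logarithmic setting, we require each component of $D$ to be defined locally by some $t_i$, and we put $e_i=|t_i(z)|$ for these indices. In all other cases, we put $e_i=1$. The coordinates identify the residue class of $z$ with an open unit polydisc. For $r\leq1$, let $E(z,r)$ be the part of it given by
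$$
|t_i-t_i(z)|<e_i\,r,\qquad i=1,\dots,n .
$$
It does not depend on the choice of coordinates.
\end{construction}

\begin{lem}\label{generic}
If a cover $Y\to U$ is bounded by $cD$, then it splits on $E(\xi,\delta(\xi)^c)$ for every point $\xi$ divisorial along a component of $D$.
\end{lem}

\begin{proof}
After shrinking, $X$ is affine with \'etale coordinates $t_i$, and $D=\mu D_1$ with $D_1=\{t_1=0\}$ irreducible. For $f\in\cO(Y)$, let $v(f)$ be the least valuation of $f$ at the places above $D_1$, normalised by $v(t_1)=1$. It is read on the Newton polygon of the characteristic polynomial of $f$. Hence, if $b\in D_1$ is a closed point general with respect to $f$, the least $\tau$-adic valuation of $f$ above a curve through $b$ with $t_1=\tau^q$ is $q\,v(f)$.

Fix $f$ and $m$, and take $b$ general with respect to $f$ and the $\partial_j^{[m]}f$. Apply Lemma \ref{onevar} to the curve on which $t_1=\tau$ and the other coordinates are constant. This gives
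$$
v(\partial_1^{[m]}f)\geq v(f)-m(\varepsilon+c\mu).
$$
For $j\geq2$ and $q>m$, use the curve on which $t_1=\tau^q$, $t_j=t_j(b)+\tau$ and the other coordinates are constant. Along it, $\partial_\tau^{[m]}$ is the restriction of $\partial_j^{[m]}$. Thus
$$
q\,v(\partial_j^{[m]}f)\geq q\,v(f)-m(\varepsilon+c\mu q).
$$
Letting $q$ grow, we get $v(\partial_j^{[m]}f)\geq v(f)-mc\mu$. Since $\partial^{[\alpha]}=\prod_j\partial_j^{[\alpha_j]}$, the lemma follows from (T).
\end{proof}

\begin{prop}\label{curvesballs}
Assume that $X$ is proper and let $c\geq1$. A cover $Y\to U$ is bounded by $cD$ if and only if it splits on $E(z,\delta(z)^c)$ for every point $z$ of $U$. Every cover is bounded by $cD$ for some $c$.
\end{prop}

\begin{proof}
Suppose that $Y$ splits on these balls at the divisorial points. Let $V\subset X$ be an affine open set with coordinates as in Construction \ref{balls}. Let $f$ be a function on the normalisation of $V$ in $Y$. It is bounded by $1$ above the residue classes of $V$. By (C), we have
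$$
e^\alpha\,|\partial^{[\alpha]}f|\leq\delta^{-c|\alpha|}
$$
at the divisorial points. By (N), this holds at all points reducing to $V$. By (T), the cover splits on all the $E(z,\delta(z)^c)$. With Lemma \ref{generic}, this proves the direct implication.

Conversely, consider a germ of curve with parameter $\tau$, along which $D$ has multiplicity $m\geq1$. It sends the disc $B(\tau_0,|\tau_0|^{\varepsilon+cm})$ into $E(z,\delta(z)^c)$, where $z$ is the image of $\tau_0$. Lemma \ref{onevar} gives the required bound.

A cover splits near any point. As $D$ has finitely many components, the hypothesis of the first paragraph holds for large $c$. This gives the last claim.
\end{proof}

\section{Bounded covers of embedded varieties}

In this section, $Z\subset\bA^N$ is a smooth closed subscheme of pure dimension $n$. We write $x=(x_1,\dots,x_N)$ for the coordinates and $\ol Z$ for the normalisation of the closure of $Z$ in $\bP^N$. For a cover $Y\to Z$, we let $\ol Y$ be the normalisation of $\ol Z$ in $Y$.

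\begin{definition}\label{level}
Let $\theta_0\geq1$ be an integer. We say that $Z$ has \emph{level $\theta_0$} if there are an integer $0\leq m\leq\theta_0$ and finitely many polynomials $f_j$ of degree $\leq\theta_0$ vanishing on $Z$, with the following property. At every point $z$ of $Z$, the entries of the matrix $(\partial_if_j(z))$ have absolute value at most $\br z^m$, and some minor of size $N-n$ has absolute value $\br z^{m(N-n)}$.

A \emph{chart} is then a triple $(V,s,I)$. Here $V\subset\ol Z$ is an affine open set, $s$ is an equation on $V$ of the hyperplane at infinity, and $I\subset\{1,\dots,N\}$ has $n$ elements. We require a maximal minor of $(s^m\partial_if_j)_{i\notin I,\,j}$ to be invertible on $V$. Charts cover $\ol Z$. On a chart, $\br x=|s|^{-1}$ and $x_I=(x_i)_{i\in I}$ is \'etale on $V\cap Z$.
\end{definition}

\begin{lem}\label{exist}
If the conormal bundle of $Z$ extends to a subbundle of $\cO_{\ol Z}^N$, then $Z$ has some level. Every smooth connected affine variety admits such an embedding.
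\end{lem}

\begin{proof}
Twist the extension by $\cO(m)$ so that it is globally generated. Over $Z$, the generating sections are differentials $df_j$ of polynomials vanishing on $Z$. This proves the first claim.

For the second, start with any closed embedding $x$. The Gauss map extends to a normalised blow-up $X$ of $\ol Z$ with centre at infinity. There is an ample effective Cartier divisor $D$ on $X$ with support $X-Z$. Let $y$ be a basis of $H^0(X,\cO(bD))$ with $b$ large. The embedding $(x,y^p)$ has normalised closure $X$. Its Gauss map extends to $X$, because $d(y^p)=0$.
\end{proof}

From now on, $Z$ has level $\theta_0$.

\begin{lem}\label{graph}
Let $z$ be a point of $Z$ reducing to a chart $(V,s,I)$, and let $\rho\leq\br z^{-\theta_0}$. Then $x_I$ maps $Z\cap B(z,\rho)$ isomorphically onto $B(z_I,\rho)$, and $Z\cap B(z,\rho)$ lies in the residue class of $z$ in $\ol Z$.
\end{lem}

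\begin{proof}
Take $\varpi$ with $|\varpi|=\rho$. The polynomials $s(z)^m\varpi^{-1}f_j(z+\varpi T)$ have integral coefficients and no constant term. For $N-n$ of them, the Jacobian minor in the variables $T_i$, $i\notin I$, is a unit. By the implicit function theorem, their zero locus in the open unit polydisc is a graph over the variables $T_I$. This graph is connected and smooth of dimension $n$. It contains $Z\cap B(z,\rho)$ as a non-empty closed subspace of dimension $n$, so the two coincide.

Finally, $Z\cap B(z,\rho)$ is connected and lies in a residue class of $\bP^N$. The preimage of this class in $\ol Z$ is a finite disjoint union of residue classes.
\end{proof}

\begin{definition}
Let $\theta\geq\theta_0$ be a real number. A cover of $Z$ is \emph{$\theta$-bounded} if it splits on $Z\cap B(z,\br z^{-\theta})$ for every point $z$ of $Z$. A local system is $\theta$-bounded if it is constant on these balls. If $Z$ is connected and $\theta>\theta_0$, we let $\Pi_\theta(Z)$ be the quotient of $\pi_1(Z)$ classifying the covers which are $\theta'$-bounded for some $\theta'<\theta$. For $Z=\bA^N$, we allow every $\theta>0$.
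\end{definition}

\begin{example}\label{exaffine}
For $(\bP^N,H)$ in the logarithmic setting and $c\geq1$, we have $E(z,\delta(z)^c)=B(z,\br z^{1-c})$. By Proposition \ref{curvesballs}, a cover of $\bA^N$ is $\theta$-bounded if and only if it has log conductors bounded by $(1+\theta)H$. Hence $\Pi_\theta(\bA^N)=\pi_1^{\log}(\bA^N,{<}(1+\theta)H)$.
\end{example}

\begin{lem}\label{crystal}
Let $Y\to Z$ be a cover and let $\theta\geq\theta_0$. The following are equivalent.
\begin{enumerate}
\item The cover $Y$ is $\theta$-bounded.
\item It splits on $Z\cap B(\xi,\br\xi^{-\theta})$ for every $\xi$ divisorial along a component of $\ol Z-Z$.
\item For every chart $(V,s,I)$ and every $f\in\cO(\ol Y_V)$, the Hasse derivatives with respect to $x_I$ satisfy $|\partial^{[\alpha]}f|\leq|s|^{-\theta|\alpha|}$ at all points of $Y$ reducing to $\ol Y_V$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly (1) implies (2). By Lemma \ref{graph}, a function $f$ as in (3) is bounded by $1$ above the balls in question. So (2) implies (3) by (C) and (N). Lemma \ref{graph} and (T) show that (3) implies (1).
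\end{proof}

\begin{lem}\label{cofinal}
A $\theta$-bounded cover of $Z$ has log conductors bounded by $(1+\theta)H$. Conversely, for every $c$ there is $\theta$ such that every cover with log conductors bounded by $cH$ is $\theta$-bounded.
\end{lem}

\begin{proof}
A germ of curve along which $x$ has a pole of order $\mu$ sends $B(\tau_0,|\tau_0|^{1+(1+\theta)\mu})$ into $B(z,\br z^{-\theta})$, where $z$ is the image of $\tau_0$. So the first claim follows from Lemma \ref{onevar}.

For the converse, $\ol Z$ and the support of $H|_{\ol Z}$ are smooth at the generic points of the latter. Choose one divisorial point $\xi$ for each component. By Lemma \ref{generic}, all the covers in question split on $E(\xi,\delta(\xi)^c)$. This neighbourhood of $\xi$ contains $Z\cap B(\xi,\br\xi^{-\theta})$ for large $\theta$. Now apply Lemma \ref{crystal}.
\end{proof}

\begin{lem}\label{lang}
Let $\wp:\bA^N\to\bA^N$ be the cover $(x_i)\mapsto(x_i+x_i^q)$. Then $\wp^{-1}(Z)$ has level $q\theta_0$, and $\theta$-bounded covers of $Z$ pull back to $q\theta$-bounded covers of $\wp^{-1}(Z)$. If $W\to\bA^N$ is $q\theta$-bounded, then its composition with $\wp$ is $\theta$-bounded.
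\end{lem}

\begin{proof}
The Jacobian matrix of $\wp$ is the identity, and $\br{\wp(x)}=\br x^q$. So the polynomials $f_j\circ\wp$ and the integer $qm$ satisfy Definition \ref{level}. For $\rho\leq1$, the preimage of $B(a,\rho)$ is the disjoint union of the $B(x,\rho)$ with $\wp(x)=a$, and each of them maps isomorphically onto $B(a,\rho)$. The other claims follow.
\end{proof}

\section{Killing cohomology: the affine space}

\begin{recollection}\label{berk}
For sheaves of $\Lambda$-modules on analytic spaces, direct images with compact support commute with base change and with extension of the valued field. They also commute with analytification \cite[5.3.1, 7.1.4, 7.6.1, 7.7.1]{Be1}. A local system on $\bA^n_{\widetilde K}$ lifts canonically to the closed unit polydisc, and the lift has the same cohomology \cite{Be2}. In particular, polydiscs have no higher cohomology with constant coefficients.
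\end{recollection}

\begin{lem}\label{average}
Let $\mathbb D=\ol B(0,r)\subset\bA^1_K$, and let $A\subset\bA^1_K$ be an analytic domain stable under translation by $\mathbb D$. Let $\cF$ be a local system on $A$ with $R\Gamma(t+\mathbb D,\cF)=0$ for every point $t$ of $A$. Then $R\Gamma_c(A,\cF)=0$.
\end{lem}

\begin{proof}
The sum $\mu:A\times\mathbb D\to A$ is a trivial bundle with compact acyclic fibre $\mathbb D$. Hence $R\Gamma_c(A,\cF)=R\Gamma_c(A\times\mathbb D,\mu^*\cF)$. By assumption and base change, $R\mathrm{pr}_{1!}\mu^*\cF=0$.
\end{proof}

\begin{construction}\label{filtration}
Let $\theta>0$, and let $\cL$ be a $\theta$-bounded local system of $\Lambda$-modules on $\bA^n_k$. Call a point \emph{generic} if it is divisorial along the hyperplane at infinity $H$. Fix a generic point $x_0$ over a valued field $K_0$ whose residue field is an algebraic closure of $k(H)$. Let $x\in K^n$ be any generic point. After enlarging $K$, there is a $k$-embedding $\iota:K_0\to K$ with $\iota(x_0)=x$, isometric up to a positive exponent. Hence for $\eta>0$, the number
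$$
d(\eta)=\dim H^0(\ol B(x,\|x\|^{-\eta}),\cL)
$$
does not depend on $x$. The function $d$ is non-decreasing, and equals the rank of $\cL$ for $\eta>\theta$. It is left continuous, since sections over a closed ball extend to a slightly larger one.

Let $P\in H(\widetilde K)$ lie above the generic point of $H$. Let $\mathcal T\subset\bA^n_K$ be the open subspace of points reducing to $P$. Its points are generic, and it is stable under translations of norm at most $1$. For $\eta>0$ rational, let $p_1,p_2$ be the two projections of $\{\|y-x\|\leq\|x\|^{-\eta}\}\subset\mathcal T\times\mathcal T$, and put $\cL_\eta=p_{1*}p_2^*\cL$. By base change, this is a subsheaf of $\cL|_{\mathcal T}$ with stalks $H^0(\ol B(x,\|x\|^{-\eta}),\cL)$. It has constant rank, so it is a local system. We obtain a finite filtration of $\cL|_{\mathcal T}$.

Its first step $\cL_0$, equal to $\cL_\eta$ for small $\eta>0$, is constant on all balls of radius less than $1$. The other graded pieces $\cF^\eta$ are indexed by the real numbers $\eta>0$ at which $d$ jumps. For $x$ in $\mathcal T$ and $\rho=\|x\|^{-\eta}$, they satisfy
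\begin{equation}\label{graded}
\cF^\eta\text{ is constant on }B(x,\rho),\qquad H^0(\ol B(x,\rho),\cF^\eta)=0 .
\end{equation}
For the vanishing, note that by left continuity the preceding step is constant on $\ol B(x,\rho)$ and contains all sections of $\cL$ there. Being constant, it has no $H^1$.
\end{construction}

The next lemma is a form of the additivity theorem of Abbes and Saito \cite{Sa,AS2}.

\begin{lem}\label{additive}
Let $x$ be a point of $\mathcal T$ and let $|\varpi|=\|x\|^{-\eta}$. The pull-back of $\cF^\eta$ to the closed unit polydisc by $y\mapsto x+\varpi y$ is the lift of a direct sum of Artin--Schreier sheaves $\cL_\psi(\omega)$. Each $\omega$ is a non-zero multiple of a non-zero linear form with coefficients algebraic over $k(P)$.
\end{lem}

\begin{proof}
Using $\iota$, we may assume that $K=K_0$ and $x=x_0$. We may also choose $\varpi$. If $\eta$ is rational, we take for $\varpi$ a rational power of the first coordinate of $x_0$.

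Let $G$ be the monodromy group of the pull-back, and let $\mathcal B$ be the affinoid algebra of the associated $G$-torsor. Its formal fibres are connected \cite{Bo}. By \eqref{graded}, the torsor splits on every residue class, so $G$ permutes the formal fibres freely. Thus $G$ acts freely on the maximal ideals of the ring $\mathcal B^\circ$ of power-bounded elements. It follows that $\mathcal B^\circ$ is a $G$-torsor over its ring of invariants $\cO_{K_0}\langle y\rangle$. Hence our sheaf is the lift of a local system $\cG$ on $\bA^n_{\widetilde K_0}$.

We claim that $\cG$ is invariant under translations. Take $K_1\supset K_0$ and $b\in\cO_{K_1}^n$ whose reduction $\ol b$ has algebraically independent coordinates over $\widetilde K_0$. The point $x_1=x_0+\varpi b$ is generic, with the same norm and reduction as $x_0$. Choose an isometric embedding $\iota:K_0\to K_1$ with $\iota(x_0)=x_1$. If $\eta$ is rational, then $\iota(\varpi)/\varpi$ reduces to a root of unity $\zeta$. If $\eta$ is irrational, the norm on $k(x_i)[\varpi]$ is a Gauss norm for $i=0,1$. We can then arrange that $\iota(\varpi)=\varpi$, and we put $\zeta=1$.

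On residue fields, $\iota$ is the identity on $k(H)$, so it preserves $\widetilde K_0$. Now $\cG(\ol b+\zeta y)$ is the conjugate of $\cG(y)$ by $\iota$. Therefore $\cG(\ol b+y)$ is isomorphic to a local system defined over $\widetilde K_0$. For $a\in\widetilde K_0^n$, some automorphism of $\widetilde K_1/\widetilde K_0$ sends $\ol b$ to $\ol b+a$. Hence $\cG(\ol b+a+y)\simeq\cG(\ol b+y)$, which proves the claim.

The Fourier transform of $\cG[n]$ is thus a perverse sheaf isomorphic to its twist by $\cL_\psi(a)$, for every linear form $a$ on the dual space. On a smooth connected open subset of its support, it is a shifted non-zero local system. Such a local system is fixed by only finitely many twists of rank one, since these occur in its sheaf of endomorphisms. On a smooth connected subvariety of positive dimension, the $\cL_\psi(a)$ fall into infinitely many isomorphism classes. So the support is finite, and $\cG$ is a direct sum of sheaves $\cL_\psi(\omega)$ with $\omega$ defined over $\widetilde K_0$. No $\omega$ vanishes, by \eqref{graded}.
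\end{proof}

\begin{construction}
Let $n\geq2$. Let $k'/k$ be an algebraically closed extension, with vectors $v_1,\dots,v_n\in k'^n$ whose $n^2$ coordinates are algebraically independent over $k$. Let $\xi_1,\dots,\xi_n$ be the coordinates in this basis. They define the same norm as the standard coordinates. Consider the homomorphisms
\begin{align*}
\pi&:\bA^n_{k'}\to\bA^{n-1}_{k'},&\pi&=(\xi_2-\xi_1^p,\dots,\xi_n-\xi_{n-1}^p),\\
\gamma&:\bA^1_{k'}\to\bA^n_{k'},&\gamma(t)&=t\,v_1+t^pv_2+\dots+t^{p^{n-1}}v_n .
\end{align*}
Then $\gamma$ is an isomorphism onto the kernel of $\pi$. Let $\sigma$ be the additive section of $\pi$ with $\xi_1\circ\sigma=0$. We have $\|\sigma(\Delta)\|\leq\|\Delta\|$ when $\|\Delta\|\leq1$.
\end{construction}

\begin{prop}\label{fibration}
Let $\theta>0$.
\begin{enumerate}
\item Let $\cL$ be a $\theta$-bounded local system on $\bA^n_k$. Then the sheaves $R^i\pi_!\cL_{k'}$ and $R^i\pi_*\cL_{k'}$ are lisse and $(\theta/p)$-bounded.
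\item The pull-back by $\pi$ of a $(\theta/p)$-bounded cover is $\theta$-bounded.
\end{enumerate}
\end{prop}

\begin{proof}
For $\rho\leq1$, the map $\pi$ sends $B(x,\rho)$ into $B(\pi(x),\rho)$. Since $\br{\pi(x)}\leq\br x^p$, this proves (2).

By duality, it is enough to prove (1) for $R^i\pi_!$. Let $u$ be a point of $\bA^{n-1}_{k'}$ and let $r<\br u^{-\theta/p}$. We show that $R^i\pi_!\cL$ is constant on $\ol B(u,r)$. This suffices, because a constructible sheaf which is constant on an analytic neighbourhood of every point is lisse.

Let $a$ be a point with $\pi(a)=u$ and $\xi_n(a)=0$. Descending induction on the coordinates gives $\|a\|\leq\br u^{1/p}$. Put $e=p^{n-1}$, and choose $R'>R>1$ with
$$
R^e>\br u^{1/p}\qquad\text{and}\qquad r<R'^{-e\theta}.
$$
Put $\mathbb B=\ol B(0,r)$. We identify $\mathbb B\times\bA^1$ with the preimage of $\ol B(u,r)$ by
$$
(\Delta,t)\longmapsto a+\sigma(\Delta)+\gamma(t).
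$$
If a local system on $\mathbb B\times A$ is constant on all slices $\mathbb B\times\{t\}$, then by base change it is a pull-back from $A$. Its direct images with compact support on $\mathbb B$ are then constant. Extensions of constant sheaves on $\mathbb B$ are constant, by Recollection \ref{berk}. By Mayer--Vietoris, it is therefore enough to treat $\mathbb B\times A$ for $A$ one of the spaces
$$
\{|t|<R'\},\qquad\{|t|>R\},\qquad\{R<|t|<R'\}.
$$

In the first case, each slice lies in a ball $\ol B(x,r)$ with $\br x\leq R'^e$. Since $r<\br x^{-\theta}$, the sheaf $\cL$ is constant on it.

In the other two cases, $|\xi_n|=|t|^e$ is larger than $1$ and than the other $|\xi_i|$. So $\mathbb B\times A$ lies in the space $\mathcal T$ attached to $P=[v_n]$. The subsheaf $\cL_0$ is constant on the slices, as $r<1$. It remains to prove that each $\cF^\eta$ has no compactly supported cohomology on any fibre $\{\Delta\}\times A$.

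Let $t$ be a point of $A$, let $x$ be the image of $(\Delta,t)$, and let $|\varpi|=\|x\|^{-\eta}=|t|^{-e\eta}<1$. The image of $(\Delta,t+\varpi y)$ is $x+\gamma(\varpi y)$, and $\varpi^{-1}\gamma(\varpi y)$ reduces to $y\,v_1$. The coordinates of $v_1$ are algebraically independent over $k(P)$. So the forms of Lemma \ref{additive} do not vanish on $v_1$. On the disc $\ol B(t,|t|^{-e\eta})$, the sheaf $\cF^\eta$ is thus the lift of a sum of sheaves $\cL_\psi(\lambda y)$ with $\lambda\neq0$. It has no cohomology there.

The function $|t|$ is constant on $\ol B(t,1)$. Lemma \ref{average} with radius $|t|^{-e\eta}$ shows that $\cF^\eta$ has no cohomology on $\ol B(t,1)$. A second application, with radius $1$, gives $R\Gamma_c(A,\cF^\eta)=0$.
\end{proof}

\begin{thm}\label{affine}
Let $\theta>0$, let $W\to\bA^n$ be a $\theta$-bounded cover, and let $\alpha\in H^i(W,\Lambda)$ with $i>0$. There is a non-empty $\theta$-bounded cover $W'\to\bA^n$ such that $\alpha$ vanishes on $W\times_{\bA^n}W'$.
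\end{thm}

\begin{proof}
If $i=1$, then $\alpha$ defines a cover of $W$. It is $\theta$-bounded over $\bA^n$, because polydiscs have no $H^1$. We take for $W'$ its Galois closure. This also settles the case $n\leq1$.

Let $i,n\geq2$. We argue by induction on $n$, for all $k$ and $\theta$ at once. View $\alpha$ in $H^i(\bA^n,\cL)$, where $\cL$ is the direct image of $\Lambda_W$. Let $S$ run over the connected pointed $(\theta/p)$-bounded covers of $\bA^{n-1}_{k'}$. By Proposition \ref{fibration}, the sheaves $R^b\pi_*\cL$ become constant on some $S$. They vanish for $b\geq2$, being dual to $R^{2-b}\pi_!\cL^\vee$. By induction, $\varinjlim_SH^a(S,R^b\pi_*\cL)=0$ for $a>0$. The Leray spectral sequence then shows that $\alpha$ dies on $W'=\pi^*S$ for some $S$. This cover of $\bA^n_{k'}$ is $\theta$-bounded.

It remains to descend to $k$. Spread out $W'$, a finite set of generators $f$ of $\cO(W')$, and the vanishing of $\alpha$ over a finitely generated $k$-subalgebra $R\subset k'$. Choose $d$ such that $|f|\leq\br x^d$ on $W'$ for these generators. By (C), we have
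$$
|\partial^{[\beta]}f|\leq\br x^{d+\theta|\beta|}\qquad\text{for all }\beta .
$$
Equivalently, for each $j$, the $j$-th elementary symmetric function of the conjugates of $\partial^{[\beta]}f$, an element of $R[x]$, has degree at most $j(d+\theta|\beta|)$. These degree bounds survive any specialisation $R\to k$. By (T), the specialised cover is $\theta$-bounded, and it kills $\alpha$.
\end{proof}

\section{Extending covers and cohomology classes}\label{sec:ext}

This section proves the following theorem.

\begin{thm}\label{extension}
Let $Z\subset\bA^N$ be connected of level $\theta_0$, and let $\theta_0\leq\theta<\theta'$. Let $Y\to Z$ be a $\theta$-bounded cover and let $\alpha\in H^i(Y,\Lambda)$. Then there exist
\begin{enumerate}
\item a $\theta'$-bounded cover $W\to\bA^N$,
\item an open and closed subscheme $Y'\subset W\times_{\bA^N}Z$ with a surjective $Z$-morphism $Y'\to Y$,
\item a class in $H^i(W,\Lambda)$ whose restriction to $Y'$ is the pull-back of $\alpha$.
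\end{enumerate}
\end{thm}

We may replace $Y$ by a $\theta$-bounded torsor under a finite group $G$ which surjects onto it. For large $q$, the interval $[q\theta,q\theta')$ contains an integer. By Lemma \ref{lang}, we may replace $Z$ by $\wp^{-1}(Z)$, $\theta$ by this integer, and $\theta'$ by $q\theta'$. So \emph{we assume from now on that $\theta$ is an integer and that $Y$ is a $G$-torsor}. We no longer assume that $Z$ is connected, and we will obtain $Y'=Y$.

\begin{construction}
Let $f_j$ and $m$ be as in Definition \ref{level}. Let $\Phi:\bA^N\to\bA^J$ be the map whose components are the $x^\gamma f_j$ with $|\gamma|\leq\theta-m$. Let $\cP$ be the normalisation of the closure of the graph of $\Phi$ in $\bP^N\times\bA^J$. It is proper over $\bA^J$, and $\bA^N$ is the complement in $\cP$ of the pull-back of $H$.

For a chart $(V,s,I)$, let $\bA^{I^c}\subset\bA^N$ be the subspace $x_I=0$. Consider the map
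$$
e:(V\cap Z)\times\bA^{I^c}\longrightarrow\bA^N,\qquad(z,\nu)\longmapsto z+s(z)^\theta\nu .
$$
\end{construction}

\begin{lem}\label{tube}
The map $e$ extends to a morphism $V\times\bA^{I^c}\to\cP$ which is \'etale along $\nu=0$. These morphisms identify $\ol Z$ with an open and closed subscheme of the fibre of $\cP$ over $0\in\bA^J$.
\end{lem}

\begin{proof}
The homogeneous coordinates $(s:sz+s^{\theta+1}\nu)$ extend $e$ to a morphism to $\bP^N$. Hence the functions $s^{\theta-m}(x^\gamma\circ e)$ with $|\gamma|\leq\theta-m$ are regular and generate the unit ideal. Since $\deg f_j\leq\theta$, Taylor's formula gives
$$
s^{m-\theta}(f_j\circ e)\in\sum_{i\notin I}(s^m\partial_if_j)\,\nu_i+(\nu)^2\,\cO(V)[\nu].
$$
So $\Phi\circ e$ is regular, and its components generate the ideal $(\nu)$ near $\nu=0$. The map $e$ is \'etale along $(V\cap Z)\times0$, hence dominant on each component. Its source being normal, it lifts to $\cP$. It is quasi-finite along $\nu=0$, because $\ol Z\to\bP^N$ is finite.

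Let $v\in V$ be a closed point. The map $O\to O'$ induced by $e$ on henselian local rings at $(v,0)$ is a finite, generically separable extension of normal domains. We show that it has degree $1$. Choose an injective local homomorphism $O\to\cO_K$. Its extensions to $O'$ give distinct points reducing to $(v,0)$ and having the same image in $\bA^N$. Let $(z,\nu)$ and $(z',\nu')$ be two such points. Then $\|\nu\|,\|\nu'\|<1$. It follows that $\br z=\br{z'}$, that $z'\in B(z,\br z^{-\theta})$, and that $z'_I=z_I$. Lemma \ref{graph} gives $z=z'$, and so $\nu=\nu'$. Thus $O=O'$, and $e$ is \'etale at $(v,0)$.

The restrictions to $\nu=0$ glue to an \'etale morphism from $\ol Z$ to the fibre over $0$. It is injective on the dense open set $Z$, so it is an open immersion. Its image is closed, as $\ol Z$ is proper.
\end{proof}

Let $S^h$ be the henselisation of $\bA^J$ at $0$. Let $\cP^h$ be the open and closed subscheme of $\cP\times_{\bA^J}S^h$ with special fibre $\ol Z$. Let $j:\mathcal U^h\hookrightarrow\cP^h$ be the preimage of $\bA^N$. By Lemma \ref{tube}, each chart provides a retraction $r:(z,\nu)\mapsto z$, defined on an \'etale neighbourhood of $V$.

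\begin{lem}\label{henselian}
The torsor $Y$ extends to a $G$-torsor $W^h\to\mathcal U^h$ which, \'etale locally along $\ol Z$, is $r^*Y$. The restriction $H^i(W^h,\Lambda)\to H^i(Y,\Lambda)$ is bijective.
\end{lem}

\begin{proof}
Let $O$ be the henselian local ring of $\cP$ at a closed point of $\ol Z$, and let $\mathfrak a\subset O$ be the ideal of $\ol Z$. Let $r$ and $r'$ be the retractions given by a chart $(V,s,I)$ and by a second chart. We write $s$ for $r^*s$, which equals $r'^*s'$ up to a unit. We claim that there is a unique isomorphism $r^*Y\simeq r'^*Y$ over $O[1/s]$ which is the identity modulo $\mathfrak a$. Uniqueness holds because $\Spec O[1/s]$ is connected.

Both $r^*x$ and $r'^*x$ are congruent to $x$ modulo $s^\theta\mathfrak a$. So $r'^*x_I=r^*x_I+s^\theta u$, where $u$ has entries in $\mathfrak a$. Put $A=\cO(\ol Y_V)$. By Lemma \ref{crystal}, the operators $s^{\theta|\alpha|}\partial^{[\alpha]}$ preserve $A$. We thus get a $G$-equivariant ring homomorphism
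$$
A\longrightarrow A\otimes_{\cO(V),r}\widehat O,\qquad f\longmapsto\sum_\alpha s^{\theta|\alpha|}\partial^{[\alpha]}f\otimes u^\alpha .
$$
On $\cO(V)$, it equals $r'^*$. Indeed, the two maps agree modulo $\mathfrak a$, and they agree on $x_I$ after inverting $s$. As $x_I$ is \'etale on $V\cap Z$, they agree in $(\widehat O/\mathfrak a^l)[1/s]$ for every $l$. The ring $\widehat O/\mathfrak a^l$ has no $s$-torsion, so they are equal.

This gives the isomorphism over $\widehat O[1/s]$. The ring $O$ is normal, excellent and henselian. Its normalisation in a connected cover of $O[1/s]$ is therefore local with normal completion. So connected covers stay connected over $\widehat O[1/s]$, and the isomorphism descends to $O[1/s]$. The claim is proved.

By uniqueness, these isomorphisms glue and satisfy the cocycle condition. The $r^*Y$ thus define a section over $\ol Z$ of the restriction of the stack $j_*BG$. This stack is ind-finite. By non-abelian proper base change \cite[VII, 2.2.11]{Gi} (see also \cite{HHW}), the sections of an ind-finite stack on a proper scheme over a henselian local ring are those of its restriction to the special fibre. This gives $W^h$.

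Let $\cL^h$ and $\cL$ be the direct images of $\Lambda$ on $\mathcal U^h$ and $Z$. Write $j_Z:Z\hookrightarrow\ol Z$. Smooth base change along the retractions shows that $(Rj_*\cL^h)|_{\ol Z}\to Rj_{Z*}\cL$ is an isomorphism. The last assertion now follows from proper base change for $\cP^h\to S^h$.
\end{proof}

\begin{construction}
Extend $\alpha$ to $W^h$. Spread out $\cP^h$, $W^h$ and this class to a connected affine \'etale neighbourhood $(S,o)$ of $0\in\bA^J$. We get an affine scheme $W$ with an \'etale map $x:W\to\bA^N$. The normalisation $\ol W$ of the model of $\cP^h$ in $W$ is finite over $\bP^N\times S$, and $W$ is the preimage of $\bA^N\times S$. The fibres over $o$ are $Y\subset\ol Y$. \'Etale locally along $\ol Y$, the scheme $\ol W$ is $\ol Y_V\times\bA^{I^c}$.

As $\ol W$ is proper over $S$, we can shrink $S$ so that every irreducible component of $\ol W-W$ meets $\ol Y$. Finally, choose a closed embedding $h:S\to\bA^M$ with $h(o)=0$.
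\end{construction}

\begin{lem}\label{estimate}
There is $C\geq0$ with the following property. Let $w$ be a point of $W$ and put $\rho_0=\br{x(w)}^{-\theta}\br{h(w)}^{-C}$. Then $x$ has a section through $w$ over $B(x(w),\rho_0)$, and
$$
\|\partial^{[\beta]}h(w)\|\leq\rho_0^{-|\beta|}\qquad\text{for all }\beta\neq0 .
$$
\end{lem}

\begin{proof}
Fix finitely many generators $f$ of $\cO(W)$, including the components of $h$. Let $d_f\geq0$ be an integer such that $f$ is a section of $\cO_{\ol W}(d_fH)$. We take $d_f=0$ for the components of $h$. By (T), it is enough to find $C$ such that
\begin{equation}\label{hasse}
|\partial^{[\beta]}f|\leq\br x^{d_f}\big(\br x^\theta\br h^C\big)^{|\beta|}\qquad\text{on $W$, for all }\beta\neq0 .
\end{equation}
By (N), we may check this at the divisorial points of the boundary of the normalisation of $\bP^N\times\bP^M$ in $W$. There are two kinds of boundary divisors.

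Along a divisor not meeting $\ol W$, we have $\br h>1$. The Taylor series of $f$ at a divisorial point has positive radius of convergence. So \eqref{hasse} holds there for large $C$. There are finitely many such divisors.

Any other boundary divisor contains a closed point $b$ of $\ol Y$. Let $w$ be a point of $W$ reducing to $b$. In a chart, $w=(y,\nu)$ with $\|\nu\|<1$. Let $z$ be the image of $y$ in $Z$. The ball $B=B(x(w),\br{x(w)}^{-\theta})$ equals $B(z,\br z^{-\theta})$. For $a$ in $B$, let $z(a)$ be the point of $Z\cap B$ with $z(a)_I=a_I$, given by Lemma \ref{graph}. Since $Y$ is $\theta$-bounded, $a\mapsto z(a)$ lifts to an analytic map $a\mapsto y(a)$ through $y$. Then
$$
a\longmapsto\big(y(a),\ s(z(a))^{-\theta}(a-z(a))\big)
$$
is a section of $x$ over $B$ through $w$. It lies in the residue class of $b$, so $|f|\leq\br{x(w)}^{d_f}$ on it. By (C), the function $s^{d_f+\theta|\beta|}\partial^{[\beta]}f$ has absolute value at most $1$ at $w$, where $s$ is a local equation of $H$.

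A noetherian normal local domain is the intersection of the discrete valuation rings dominating it. So this function is regular at $b$. This proves \eqref{hasse} along the divisor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extension}]
Choose $q>1$ with $q(\theta'-\theta)\geq C+\theta'$. The map $(x,h^q):W\to\bA^{N+M}$ is finite. The closure of its image meets the hyperplane at infinity in dimension at most $N-1$. For a general linear map $\lambda:\bA^M\to\bA^N$, this intersection misses the centre of the projection $(x,y)\mapsto x+\lambda(y)$. Hence
$$
\phi=x+\lambda(h^q):W\longrightarrow\bA^N
$$
is finite, and $\br\phi=\max(\br x,\br h^q)$. It is \'etale, since $d\phi=dx$. On $Y$, we have $\phi=x$. So $Y\to\phi^{-1}(Z)$ is a closed immersion of covers of $Z$, and it is therefore open. The class $\alpha$ extends to $W$ by construction.

It remains to see that $\phi$ is $\theta'$-bounded. Let $w$ be a point of $W$, put $\rho=\br{\phi(w)}^{-\theta'}$, and let $\rho_0$ be as in Lemma \ref{estimate}. Our choice of $q$ gives
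$$
(\rho/\rho_0)^q\leq\br{\phi(w)}^{-q\theta'+q\theta+C}\leq\rho .
$$
In particular $\rho\leq\rho_0$, so $x$ has a section through $w$ over $B(x(w),\rho)$. Along this section, $\phi$ is given by
$$
T\longmapsto\phi(w)+T+\sum_{\beta\neq0}\lambda\big(\partial^{[\beta]}h(w)^q\big)\,T^{q\beta}.
$$
Each term of the sum has degree at least $2$. Its Gauss norm at radius $\rho$ is at most $(\rho/\rho_0)^{q|\beta|}\leq\rho$. This map is therefore an isomorphism from $B(0,\rho)$ onto $B(\phi(w),\rho)$. So $\phi$ has a section through $w$ over $B(\phi(w),\br{\phi(w)}^{-\theta'})$. As $w$ is arbitrary, $\phi$ is $\theta'$-bounded.
\end{proof}

\section{Killing cohomology: smooth affine varieties}

\begin{thm}\label{embedded}
Let $Z\subset\bA^N$ be connected of level $\theta_0$, and let $\theta>\theta_0$.
\begin{enumerate}
\item The homomorphism $\Pi_\theta(Z)\to\Pi_\theta(\bA^N)$ is injective.
\item For every finite $\Pi_\theta(Z)$-module $M$ of order prime to $p$, the maps $H^i(\Pi_\theta(Z),M)\to H^i(Z,M)$ are isomorphisms.
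\end{enumerate}
\end{thm}

\begin{proof}
Let $Y\to Z$ be a connected $\theta_1$-bounded cover, where $\theta_0\leq\theta_1<\theta$. Let $\alpha\in H^i(Y,\Lambda)$ with $i>0$. Choose $\theta_2$ with $\theta_1<\theta_2<\theta$. Theorem \ref{extension} gives a $\theta_2$-bounded cover $W\to\bA^N$ and a subscheme $Y'$. In particular, $Y$ is dominated by a component of $W\times_{\bA^N}Z$. This proves (1), by \cite[V, 6.8]{SGA1}.

By Theorem \ref{affine}, the extension of $\alpha$ to $W$ dies on $W\times_{\bA^N}W'$ for some non-empty $\theta_2$-bounded cover $W'$. So $\alpha$ dies on $Y'\times_{\bA^N}W'$, which is a $\theta_2$-bounded cover of $Z$ surjecting onto $Y$.

Hence the pro-\'etale cover of $Z$ with group $\Pi_\theta(Z)$ has no higher cohomology with coefficients in $\Lambda$. As $\ell\neq p$ is arbitrary, the same holds with coefficients in any finite abelian group of order prime to $p$. The Hochschild--Serre spectral sequence gives (2).
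\end{proof}

We finally identify the groups of the introduction with groups $\Pi_\theta$. Let $X$ be smooth, connected and projective, let $D$ be an ample effective divisor, and put $U=X-D$. Put $\Omega=\Omega^1_X$ in the non-logarithmic setting, and $\Omega=\Omega^1_X(\log D)$ in the logarithmic setting.

\begin{definition}
Let $Z\to U$ be a connected cover, and let $a,b\geq1$ be integers. A closed embedding $x:Z\to\bA^N$ is \emph{of type $(a,b)$} if
\begin{enumerate}
\item $\br x=\delta^{-b}$ at every point of $Z$,
\item the forms $dx_i$ generate the pull-back of $\Omega(aD)$ to the normalisation of $X$ in $Z$.
\end{enumerate}
\end{definition}

\begin{prop}\label{compare}
Let $x$ be of type $(a,b)$. Then $Z$ has some level. For every large enough $\theta$, a cover of $Z$ is $\theta$-bounded if and only if, as a cover of $U$, it is bounded by $(a+b\theta)D$.
\end{prop}

\begin{proof}
By (1) and the ampleness of $D$, the normalisation of $X$ in $Z$ is finite over $\bP^N$. So it equals $\ol Z$. By (2) and Lemma \ref{exist}, $Z$ has some level $\theta_0$. By Proposition \ref{curvesballs}, the cover $Z\to U$ is bounded by $c_1D$ for some $c_1\geq1$. Take $\theta\geq\theta_0$ such that $c=a+b\theta$ is at least $2c_1+b$.

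Let $z$ be a point of $Z$, with image $u$ in $U$, and put $\delta=\delta(u)$. The cover has a section $\sigma$ through $z$ over $E(u,\delta^{c_1})$. In the coordinates $T_i$ obtained by rescaling $t_i-t_i(u)$ by an element of absolute value $e_i^{-1}$, this ball is $B(0,\delta^{c_1})$. By (2), the linear part $L$ of $x\circ\sigma$ satisfies $\|Lv\|=\delta^{-a}\|v\|$. By (1), the map $x\circ\sigma$ is bounded by $\delta^{-b}$. By (C), its terms of degree at least $2$ have Gauss norm at radius $\delta^c$ at most
$$
\delta^{-b+2(c-c_1)}\leq\delta^{c-a}.
$$
So $x\circ\sigma$ is a closed immersion of $E(u,\delta^c)$ into $B(z,\delta^{c-a})=B(z,\br z^{-\theta})$. Its image lies in $Z\cap B(z,\br z^{-\theta})$, which by Lemma \ref{graph} is a polydisc of the same dimension. So the two coincide. We conclude by Proposition \ref{curvesballs}.
\end{proof}

\begin{lem}\label{types}
In the non-logarithmic setting, let $a$ be a multiple of $p$ such that $aD$ is very ample. Then a basis of $H^0(X,\cO(aD))$ is an embedding of $U$ of type $(a,a)$. Its restriction to $X'\cap U$ has the same type, for every smooth connected closed $X'\nsubseteq D$.

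In the logarithmic setting, some connected cover of $U$ has an embedding of some type $(a,b)$.
\end{lem}

\begin{proof}
Locally, $d(\varphi/s^a)=s^{-a}d\varphi$. The first two claims follow, since the linear system separates tangent vectors on $X$ and on $X'$.

In the logarithmic setting, let $D_1,\dots,D_r$ be the components of $D$, and put $D_0=0$. Choose a multiple $a'$ of $p$ such that all the $a'D-D_i$ are very ample. Choose $a\geq a'+2$ such that all the $(a-a')D+D_i$ are globally generated. Put $\cV=\Omega(aD)$. Let $f$ and $g$ run over bases of
$$
H^0(X,\cO(a'D-D_i))\qquad\text{and}\qquad H^0(X,\cO((a-a')D+D_i)),
$$
for $0\leq i\leq r$. The forms $g\,df$ generate $\cV$. Indeed, those with $i=0$ generate $\Omega^1_X(aD)$, and those with $i>0$ supply $s^{-a}\,d\log t_i$ modulo $\Omega^1_X(aD)$, where $t_i$ is a local equation of $D_i$.

Let $Z$ be a connected component of the cover of $U$ defined by the equations $y_g^p-y_g=g$. Then
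$$
d(y_g^pf)=g\,df+y_g\,df .
$$
We have $|y_g|\leq\delta^{-(a-a'+1)/p}$, and $(a-a'+1)/p<a-a'$. So $y_g\,df$ is a section of the pull-back of $\cV$ vanishing along the boundary. Take as coordinates the following functions:
\begin{itemize}
\item the $y_g^pf$ and the $y_g^p$;
\item a basis of $H^0(X,\cO(a'D))$;
\item the $p$-th powers of a basis of $H^0(X,\cO(b'D))$, with $b'$ large.
\end{itemize}
They generate $\cO(Z)$, since $y_g=y_g^p-g$. They satisfy (1) with $b=pb'$. They satisfy (2) along the boundary by Nakayama's lemma, and on $Z$ because $a'D$ is very ample.
\end{proof}

\begin{thm}\label{main}
Theorems \ref{intro1} and \ref{intro2} hold.
\end{thm}

\begin{proof}
Let $\Pi$ be $\pi_1(U,{<}cD)$ or $\pi_1^{\log}(U,{<}cD)$. Take $Z\to U$ as in Lemma \ref{types}. For large $c$, this cover corresponds to an open subgroup of $\Pi$. By Proposition \ref{compare}, this subgroup is $\Pi_\theta(Z)$ with $\theta=(c-a)/b$. So $\Pi$ and $\Pi_\theta(Z)$ define the same pro-\'etale cover. We saw in the proof of Theorem \ref{embedded} that it has no higher cohomology with coefficients prime to $p$. Theorem \ref{intro1} follows from the Hochschild--Serre spectral sequence.

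For Theorem \ref{intro2}, use the embeddings $X'\cap U\subset U\subset\bA^N$ of type $(a,a)$. For large $c$ and $\theta=(c-a)/a$, the two groups are $\Pi_\theta(X'\cap U)$ and $\Pi_\theta(U)$. By Theorem \ref{embedded}, the composition
$$
\Pi_\theta(X'\cap U)\longrightarrow\Pi_\theta(U)\longrightarrow\Pi_\theta(\bA^N)
$$
is injective. Hence so is the first arrow.
\end{proof}

\begin{cor}\label{maincor}
Let $\Pi$ be one of the groups of Theorem \ref{intro1} or Theorem \ref{embedded}, attached to a variety $U$. Let $\Lambda$ be any finite field of characteristic $\ell\neq p$. Then $\operatorname{cd}_\ell\Pi\leq\dim U$, and $\Pi$ has no element of order $\ell$. The functor from the bounded derived category of finite $\Lambda[\Pi]$-modules to $D^b_c(U,\Lambda)$ is fully faithful.
\end{cor}

\begin{proof}
The bound follows from the comparison isomorphism and Artin's vanishing theorem. It passes to closed subgroups, which excludes $\mathbb Z/\ell$. For finite $\Lambda[\Pi]$-modules $M$ and $M'$, the groups $\operatorname{Ext}^i(M,M')$ in the two categories are $H^i(\Pi,M^\vee\otimes M')$ and $H^i(U,M^\vee\otimes M')$. They agree, and full faithfulness follows by d\'evissage.
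\end{proof}

\begin{rem}
Theorem \ref{intro1} fails for small $c$. Let $D$ be the diagonal of $\bP^1\times\bP^1$, so that $U$ is an $\bA^1$-bundle over $\bP^1$. By the Grothendieck--Ogg--Shafarevich formula, a cover of $\bA^1$ with all breaks less than $1$ is trivial. A cover classified by $\pi_1^{\log}(U,{<}D)$ is thus trivial on the fibres, so it comes from $\bP^1$. Hence this group is trivial, whereas $H^2(U,\Lambda)\neq0$.

The theorem also fails for $M=\mathbb F_p$ when $\dim U>0$, because $H^1(U,\mathbb F_p)$ contains classes of arbitrarily large conductor.
\end{rem}

\end{document}
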